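\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Od}{\Omega^\delta}
\newcommand{\hOd}{\widehat\Omega^\delta}
\newcommand{\dG}{\mathsf G}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Pm}{P^{(m)}}
\newcommand{\Qm}{Q^{(m)}}
\newcommand{\Km}{K^{(m)}}
\newcommand{\Gm}{G^{(m)}}

\begin{document}

\title[Massive LERW and massive SLE(2) via determinants]{A determinantal proof of the convergence of massive loop-erased random walks to massive SLE(2)}
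\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, stated by Makarov and Smirnov and proved by Chelkak and Wan, that chordal massive loop-erased random walks converge to mSLE(2). As in the work of Chelkak and Wan, the boundary may be arbitrarily rough. The density of the massive curve with respect to the classical one is a determinant built from the massless Green function of the complement of the curve. A second moment bound lets us pass to the limit in this determinant, and Hadamard's formula shows that the limit is the Girsanov density of mSLE(2). The only discrete inputs are the classical theorem for $m=0$ and textbook facts about the simple random walk.
\end{abstract}

\maketitle

\section{Introduction}

Erasing the loops of a simple random walk on $\delta\mathbb Z^2$ as they appear produces the loop-erased random walk (LERW). Lawler, Schramm and Werner~\cite{LSW} identified its scaling limit as radial SLE(2). The chordal version, in which the walk joins two prescribed boundary points, is due to Zhan~\cite{Zhan}. Uchiyama~\cite{Uchiyama} showed that it requires no regularity of the boundary near these points.

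Makarov and Smirnov~\cite{MS} studied the following near-critical deformation. Fix $m>0$, kill the walk with probability $m^2\delta^2$ at each step, and condition it to reach its target alive. The loop erasure of this walk is the \emph{massive} LERW (mLERW). Its scaling limit, called mSLE(2), was described in~\cite{MS}, and a complete proof of convergence was given by Chelkak and Wan~\cite[Theorem~1.1]{CW}. The purpose of this note is to prove their theorem in a much shorter way, under the same hypotheses. The formula~\eqref{eq:density} is a by-product.

\begin{theorem}\label{thm:main}
Let $(\Od;a^\delta,b^\delta)$ approximate a bounded simply connected domain $\Omega$ with two degenerate prime ends $a,b$, as specified in Section~\ref{sec:setup}, and let $m>0$. As $\delta\to0$, mLERW in $(\Od;a^\delta,b^\delta)$ converges in law to the chordal Loewner evolution in $(\Omega;a,b)$ whose driving term solves
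\begin{equation}\label{eq:SDE}
\dd\xi_t=\sqrt2\,\dd B_t+2\lambda_t\,\dd t,\qquad \xi_0=0,\qquad \lambda_t=\lim_{z\to b}\frac{\Qm_t(z)}{\Pm_t(z)}\,.
\end{equation}
The curves, their conformal images and their driving terms converge jointly. Equation~\eqref{eq:SDE} has a unique weak solution. Its law on $[0,\infty)$ is mutually absolutely continuous with respect to that of $\sqrt2B$, with density
\begin{equation}\label{eq:density}
\frac1{Z_0}\exp\biggl(-2\pi\mu\int_0^\infty\!\!\int_{\Omega_t}P_t\Pm_t\,dA\,\dd t\biggr),
\end{equation}
where $\mu:=4m^2$ and $Z_0:=\lim_{z\to b}\Pm_0(z)/P_0(z)$.
\end{theorem}

\begin{remark}
(i) Here $P_t$ and $\Pm_t$ are the classical and the massive Poisson kernels of the slit domain $\Omega_t$ with source at the tip. The functions $Q_t$ and $\Qm_t$ are their derivatives with respect to the position of the source in the Loewner chart. The definitions, given in Section~\ref{sec:kernels}, are those of~\cite{CW}. Since $Q_t/P_t$ vanishes at $b$, the quantity $\lambda_t$ is the logarithmic derivative of $\Pm_t/P_t$ at $z=b$, which is the form used in~\cite{MS}.

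\smallskip

\noindent(ii) In time units $\delta^2$ the walk has generator $\frac14\Delta$, so the killing rate $m^2\delta^2$ leads to the operator $-\Delta+\mu$ with $\mu=4m^2$. In~\cite{CW} this operator is written as $-\Delta+m^2$, where $\Delta$ has to be read as the generator of the walk. With this reading the massive kernels are the same as ours.
\end{remark}

The proof in~\cite{CW} identifies subsequential limits through a massive martingale observable. This requires the convergence of massive Green functions and Poisson kernels in slit domains, and a discrete boundary Harnack principle at $b$ that is uniform in the shape of the boundary. Extensions to variable masses and to other graphs were obtained in~\cite{BHS,Rey}. We use no discrete observable, and argue as follows.
\begin{itemize}
\item Up to normalization, the density of mLERW with respect to LERW is a ratio of two determinants, which involve only the \emph{massless} Green functions of $\Od$ and of $\Od\smallsetminus\gamma^\delta$.
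\item The logarithm of this ratio is a trace plus a remainder. The remainder is continuous in the $L^2$ norm of the Green functions. The trace is a sum of terms with bounded second moments. Parts of $\Od$ that are lost in the Carath\'eodory limit contribute equally to both determinants and cancel.
\item Hadamard's formula turns the limit into~\eqref{eq:density}, and one application of It\^o's formula shows that~\eqref{eq:density} is the Girsanov density of~\eqref{eq:SDE}.
\end{itemize}
The case $m=0$ (Theorem~\ref{thm:classical}) is taken as known. No statement of~\cite{CW} is used.

Several ideas below have earlier sources. The view of mSLE(2) as a weighted SLE(2) goes back to~\cite{BBK,MS}. Bauer, Bernard and Cantini~\cite{BBC} found, by a field theory computation with $\zeta$-regularized determinants, the dipolar counterpart of the martingale in Proposition~\ref{prop:martingale}; for $\kappa=4$ see also~\cite{Papon}. The massive Hadamard formula and the bound on $\int\lambda_t^2\,\dd t$ come from~\cite{MS}. The estimates of Section~\ref{sec:continuum} are streamlined versions of those in~\cite[Section~4]{CW}.

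The closest work on the discrete side is that of Cai, Li, Shiraishi and Xia~\cite{CLSX}. They also pass to the limit in the density, for radial walks in the unit disc and in the three-dimensional ball with the opposite sign of $m^2$, and they note that their method covers massive walks in the ball. They write the density through the loop measure, and control it by loop soup couplings and a box-counting estimate for LERW. In the chordal setting they construct the weighted law in the continuum and compute its driving term following~\cite{MS,CW}. That construction relies on the theorem of Berestycki and Sauzedde~\cite{BS}, who rebuild Brownian motion from SLE(2) and a loop soup and obtain the joint limit of the walk and its loop erasure. The main contribution of the present note is the short argument of Section~\ref{sec:convergence}, which needs none of these tools and is insensitive to the boundary.

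Section~\ref{sec:prelim} describes the setup and derives the determinant formula. Section~\ref{sec:convergence} proves that the densities converge. Section~\ref{sec:continuum} computes their limit and ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete domains and the classical convergence theorem}\label{sec:setup}
A discrete domain is a connected set $\Od$ of vertices of $\delta\mathbb Z^2$ such that the union $\hOd$ of the open squares of side $2\delta$ centered at these vertices is simply connected. In particular, $\delta\mathbb Z^2\smallsetminus\Od$ is connected. The marked points $a^\delta,b^\delta$ are the outer ends of two given edges leaving $\Od$. As in~\cite{CW}, we assume the following.
\begin{itemize}
\item All the domains contain $0$ and lie in a fixed disc $B(0,R)$.
\item $(\hOd;a^\delta,b^\delta)\to(\Omega;a,b)$ in the Carath\'eodory sense. In particular, each compact subset of $\Omega$ lies in $\hOd$ for small $\delta$, and each point of $\partial\Omega$ is a limit of points of $\partial\hOd$.
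\item $a^\delta,b^\delta$ are close approximations of the degenerate prime ends $a,b$ in the sense of~\cite{Karrila}. For $a$, this means that $a^\delta\to a$ and that, for small $r$ and all $\delta<\delta_0(r)$, a path in $\hOd\cap B(a,r)$ joins $a^\delta$ to the midpoint of the innermost arc of $\Omega\cap\partial B(a,r)$ separating $a$ from $0$.
\end{itemize}
The last condition enters only through Theorem~\ref{thm:classical}.

Let $\phi:\Omega\to\mathbb H$ be the conformal map with $\phi(a)=0$, $\phi(b)=\infty$ and $\Im\phi(0)=1$, and define $\phi^\delta:\hOd\to\mathbb H$ in the same way. For a curve $\gamma^\delta$ from $a^\delta$ to $b^\delta$, let $\xi^\delta$ be the Loewner driving term of $\phi^\delta(\gamma^\delta)$. We compare the curves $\gamma^\delta$ in the uniform distance up to reparametrization. The curves $\phi^\delta(\gamma^\delta)$, parametrized by half-plane capacity, and the functions $\xi^\delta$ are compared uniformly on bounded time intervals.

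\begin{theorem}[the case $m=0$]\label{thm:classical}
If $\gamma^\delta$ is the classical LERW in $(\Od;a^\delta,b^\delta)$, then $(\gamma^\delta,\phi^\delta(\gamma^\delta),\xi^\delta)$ converges in law to $(\gamma,\phi(\gamma),\xi)$, where $\xi=\sqrt2B$ and $\gamma$ is the SLE(2) curve in $(\Omega;a,b)$ driven by $\xi$.
\end{theorem}

The convergence of driving terms is~\cite[Theorem~5.5]{Uchiyama}; see also~\cite{Zhan} and~\cite[Theorem~2.1]{KarrilaUST} with $N=1$. The triples are tight, and the components of each limit point correspond to one another as stated, by~\cite[Theorem~1.5, Corollary~1.7 and Section~4.5]{KS} and the main theorem of~\cite{Karrila}.

We also use that, almost surely, $\gamma$ is a simple curve that stays in $\Omega$ apart from its endpoints and tends to $b$, and that it almost surely misses each given point of $\Omega$; see~\cite{RS}. In particular, $\gamma$ has zero area.

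\subsection{Green functions}
Let $X$ be the simple random walk on $\delta\mathbb Z^2$ and $\Pi$ its transition matrix. For a finite set $V$ of vertices, let $\dG_V:=(1-\Pi|_V)^{-1}$, extended by zero outside $V$. This is a symmetric nonnegative definite matrix, and $\dG_V(x,y)$ is the sum of $4^{-|\omega|}$ over the paths $\omega$ from $x$ to $y$ in $V$, where $|\omega|$ is the number of steps. Besides Donsker's theorem and the discrete Harnack inequality, we need two facts from~\cite[Chapters~4 and~6]{LL}. The letter $C$ denotes constants that do not depend on $\delta$.

First, if $\tau\ge0$ is the first time at which $X$ is outside $V$, then
\begin{equation}\label{eq:potential}
\dG_V(x,y)=\E_x[\mathfrak a(X_\tau-y)]-\mathfrak a(x-y).
\end{equation}
Here $\mathfrak a$ is the potential kernel: $\mathfrak a(0)=0$, and $\mathfrak a(x)=\frac2\pi\log(|x|/\delta)+\mathrm{const}+o(1)$ as $|x|/\delta\to\infty$. Second, the \emph{Beurling estimate} holds: a walk started within distance $r\ge\delta$ of an infinite connected set of vertices travels a distance $\rho$ without hitting this set with probability at most $C(r/\rho)^{1/2}$.

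For a bounded open set $U\subset\mathbb C$, let $G_U$ be the kernel of $(-\Delta)^{-1}$ with Dirichlet boundary conditions, extended by zero outside $U$. We use the same letter for a kernel and its integral operator. If $\beta$ is a planar Brownian motion and $\tau$ is its exit time from $U$, then
\begin{equation}\label{eq:Hunt}
G_U(x,y)=\tfrac1{2\pi}\bigl(\E_x[\log|\beta_\tau-y|]-\log|x-y|\bigr),\qquad x,y\in U.
\end{equation}

\subsection{The density of mLERW as a determinant}\label{sec:det}
Let $u,v$ lie in the same component of a finite set $V\subset\delta\mathbb Z^2$. Sample a path $\omega$ from $u$ to $v$ in $V$ with probability $4^{-|\omega|}/\dG_V(u,v)$. Let $N(x)$ be its number of visits to $x$, and let $\eta=(\eta_0,\dots,\eta_n)$ be its loop erasure. We call $\eta$ the LERW in $(V;u,v)$, and set $V_j:=V\smallsetminus\{\eta_0,\dots,\eta_{j-1}\}$. The next identity is classical; cf.~\cite[Chapter~9]{LL}.

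\begin{lemma}\label{lem:det}
For each function $\varepsilon:V\to[0,\infty)$, viewed as a diagonal matrix,
\begin{equation}\label{eq:det}
\E\biggl[\,\prod_{x\in V}(1+\varepsilon(x))^{-N(x)}\,\bigg|\,\eta\,\biggr]=\frac{\det(1+\varepsilon\dG_{V\smallsetminus\eta})}{\det(1+\varepsilon\dG_V)}\,.
\end{equation}
Moreover, given $\eta_0,\dots,\eta_j$, the path $(\eta_j,\dots,\eta_n)$ is the LERW in $(V_j;\eta_j,v)$.
\end{lemma}

\begin{proof}
Give a path the weight $4^{-|\omega|}\prod_x(1+\varepsilon(x))^{-N(x)}$, and let $M_A$ be the restriction of $1+\varepsilon-\Pi$ to $A\subset V$. By the Neumann series and Cramer's rule, the paths from $x$ to $x$ in $A$ have total weight $M_A^{-1}(x,x)=\det M_{A\smallsetminus\{x\}}/\det M_A$. A path with loop erasure $\eta$ is obtained, in a unique way, by inserting at each $\eta_j$ a loop in $V_j$. Hence these paths have total weight
\[
4^{-n}\prod_{j=0}^nM_{V_j}^{-1}(\eta_j,\eta_j)=4^{-n}\,\frac{\det M_{V\smallsetminus\eta}}{\det M_V}\,.
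\]
Divide this by its value at $\varepsilon=0$ and use $M_A=(1+\varepsilon\dG_A)(1-\Pi|_A)$ to get~\eqref{eq:det}. The second claim follows from the product on the left with $\varepsilon=0$.
\end{proof}

We apply~\eqref{eq:det} twice. Taking $\varepsilon$ supported at one vertex $x$ and differentiating at $\varepsilon(x)=0$ gives
\begin{equation}\label{eq:Y}
\E[N(x)\,|\,\eta]=Y(x):=\dG_V(x,x)-\dG_{V\smallsetminus\eta}(x,x).
\end{equation}
Next, take $V=\Od$ and let $u,v$ be the inner ends of the two marked edges. With these edges added, $\eta$ is the classical LERW $\gamma^\delta$. Killing reweights $\omega$ by $(1-m^2\delta^2)^{|\omega|+1}$, up to normalization. Therefore mLERW has density $W^\delta/\E W^\delta$ with respect to LERW, where
\begin{equation}\label{eq:Wdelta}
W^\delta:=\frac{\det(1+\varepsilon\dG_{\Od\smallsetminus\gamma^\delta})}{\det(1+\varepsilon\dG_{\Od})}\in(0,1],\qquad \varepsilon:=\frac{m^2\delta^2}{1-m^2\delta^2}\,.
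\end{equation}

\subsection{Regularized determinants}
For a nonnegative Hilbert--Schmidt operator $A$ with eigenvalues $\alpha_k$, put
\[
\Phi(A):=\sum\nolimits_k\bigl(\alpha_k-\log(1+\alpha_k)\bigr).
\]
Thus $e^{-\Phi(A)}$ is the Carleman determinant $\det_2(1+A)$; see~\cite[Chapter~9]{Simon}. The functional $\Phi$ is additive over direct sums, and $\log\det(1+A)=\tr A-\Phi(A)$ for matrices. With $A_s:=(1-s)A_0+sA_1$, one has
\begin{equation}\label{eq:Jacobi}
\Phi(A_1)-\Phi(A_0)=\int_0^1\tr\bigl[(A_1-A_0)A_s(1+A_s)^{-1}\bigr]\,\dd s.
\end{equation}
For matrices this is Jacobi's formula, and the general case follows by compressing to increasing finite-dimensional subspaces. The map $A\mapsto A(1+A)^{-1}$ is $1$-Lipschitz in the Hilbert--Schmidt norm by the resolvent identity. So~\eqref{eq:Jacobi} shows that $\Phi$ is continuously differentiable in this norm, with gradient $A(1+A)^{-1}$.

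\section{Convergence of the densities}\label{sec:convergence}

\subsection{A second moment estimate}
The following bound is the only estimate on LERW that we need. Its first step is a discrete form of an argument of Cranston and McConnell~\cite{CM}; see also~\cite[Proposition~3.1]{Toolbox}. Its second step is Garsia's energy inequality~\cite{Garsia}.

\begin{lemma}\label{lem:moment}
In the setting of Section~\ref{sec:det}, suppose that $\delta\mathbb Z^2\smallsetminus V$ is connected and that both $u$ and $v$ have a neighbor outside $V$. Then $\E[Y(x)^2]\le C$ for all $x$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We first bound the mean, which by~\eqref{eq:Y} equals
\[
f(x):=\E N(x)=\frac{\dG_V(u,x)\dG_V(x,v)}{\dG_V(u,v)}\,.
\]
Assume that $f(x)>0$. Let $d:=\dist(x,\delta\mathbb Z^2\smallsetminus V)$ and let $S$ be the set of vertices in the open disc $B(x,d/4)$. If $d\le4\delta$, then $S=\{x\}$. Otherwise $\dG_V(u,\cdot)$ and $\dG_V(\cdot,v)$ are positive and harmonic in $B(x,3d/4)$. In both cases, by Harnack's inequality, each of these two functions is comparable on $S$ to its value at $x$. Splitting $\omega$ at its first visit to $S$, we obtain
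\[
|S|f(x)\le C\sum_{y\in S}f(y)\le C\max_{z\in S}\sum_{y\in S}\frac{\dG_V(z,y)\dG_V(y,v)}{\dG_V(z,v)}\le C\max_{z\in S}\sum_{y\in S}\dG_V(z,y).
\]
By the Beurling estimate, a walk started anywhere in $S$ leaves $V$ within $C(d/\delta)^2$ steps with probability at least $\frac12$. So the last sum is at most $C(d/\delta)^2\le C|S|$. This proves that $\E Y(x)\le C_0$, with an absolute constant $C_0$.

Now write $Y(x)=\sum_{j=0}^ny_j$, where $y_j:=\dG_{V_j}(x,x)-\dG_{V_{j+1}}(x,x)\ge0$ is determined by $\eta_0,\dots,\eta_j$. Given these vertices, $\sum_{k\ge j}y_k$ is the variable $Y(x)$ for the LERW in $(V_j;\eta_j,v)$, by Lemma~\ref{lem:det}. This triple again satisfies our hypotheses, so the conditional mean of this sum is at most $C_0$. Hence
\[
\E[Y(x)^2]\le2\,\E\biggl[\sum_jy_j\sum_{k\ge j}y_k\biggr]\le2C_0\,\E Y(x)\le2C_0^2.\qedhere
\]
\end{proof}

\subsection{Convergence of Green functions}
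For $x\in\mathbb C$, denote by $x^\delta$ a nearest vertex of $\delta\mathbb Z^2$. We state the next standard fact for Hausdorff limits, which keep track of all the parts of $\Od$.

\begin{lemma}\label{lem:Green}
Let $V^\delta\subset\delta\mathbb Z^2\cap B(0,R)$. Suppose that the sets $F^\delta:=\delta\mathbb Z^2\smallsetminus V^\delta$ are connected and converge to a closed set $F$ in the Hausdorff metric. Put $U:=\mathbb C\smallsetminus F$.

\smallskip

\noindent(i) For each $x\in\mathbb C$, the first point of $F^\delta$ visited by the walk from $x^\delta$ converges in law to the first point of $F$ visited by Brownian motion from $x$.

\smallskip

\noindent(ii) The functions $(x,y)\mapsto\dG_{V^\delta}(x^\delta,y^\delta)$ converge to $4G_U$ in $L^2(\mathbb C\times\mathbb C)$.
\end{lemma}

\begin{proof}
(i) Couple the rescaled walks with $\beta$ so that they converge locally uniformly, almost surely. Let $\tau_r$ be the first time at which $\beta$ is within distance $r$ of $F$, so that $\tau_r\uparrow\tau_0$ as $r\downarrow0$. Let $\sigma^\delta$ be the first time at which the walk is within distance $r$ of $F^\delta$. As $\delta\to0$, all limit points of $\sigma^\delta$ lie in $[\tau_{2r},\tau_0]$. By the Beurling estimate, after time $\sigma^\delta$ the walk hits $F^\delta$ before traveling a distance $\sqrt r$, except with probability $O(r^{1/4})$. Let $\delta\to0$ and then $r\to0$.

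\smallskip

\noindent(ii) By~\eqref{eq:potential}, these functions have uniformly bounded supports and are at most $C\log(C/|x-y|)$ there. So it is enough to prove pointwise convergence for $x\ne y$. If $x,y\in U$, it follows from~(i), \eqref{eq:potential} and~\eqref{eq:Hunt}. If $x\in F$, the variables $\mathfrak a(X_\tau-y^\delta)-\mathfrak a(x^\delta-y^\delta)$ are bounded above and tend to $0$ in probability by~(i). Their means are nonnegative, hence tend to $0$. The case $y\in F$ is symmetric.
\end{proof}

\subsection{Convergence of the determinants}
Let $\gamma$ be SLE(2) in $(\Omega;a,b)$, and let $\tau,\tau'$ be the exit times of $\beta$ from $\Omega$ and $\Omega\smallsetminus\gamma$. For $x,y\in\Omega\smallsetminus\gamma$, set
\begin{equation}\label{eq:H}
H(x,y):=\tfrac1{2\pi}\E_x\bigl[\log|\beta_\tau-y|-\log|\beta_{\tau'}-y|\bigr].
\end{equation}
This is the continuous extension of $G_\Omega-G_{\Omega\smallsetminus\gamma}$ to the diagonal.

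\begin{proposition}\label{prop:W}
Let $\delta\to0$ along a sequence, and couple the classical LERWs with $\gamma$ so that $\gamma^\delta\to\gamma$ almost surely. Then $W^\delta\to W$ in probability, where
\begin{equation}\label{eq:W}
\log W:=-\mu\int_\Omega H(x,x)\,dA(x)+\Phi(\mu G_\Omega)-\Phi(\mu G_{\Omega\smallsetminus\gamma}).
\end{equation}
\end{proposition}

\begin{proof}
By compactness we may pass to a subsequence along which $F^\delta:=\delta\mathbb Z^2\smallsetminus\Od$ converges to a closed set $F$. Carath\'eodory convergence gives $\Omega\cap F=\emptyset$ and $\partial\Omega\subset F$, so $\Omega$ is a component of $U:=\mathbb C\smallsetminus F$. The sets obtained by adding the vertices of $\gamma^\delta$ to $F^\delta$ are connected and converge to $F\cup\gamma$. Thus Lemma~\ref{lem:Green} applies both to $\Od$ and to $\Od\smallsetminus\gamma^\delta$. With $Y^\delta$ defined by~\eqref{eq:Y}, we have
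\begin{equation}\label{eq:split}
\log W^\delta=-\frac{\varepsilon}{\delta^2}\int_{\mathbb C}Y^\delta(x^\delta)\,dA(x)+\Phi(\varepsilon\dG_{\Od})-\Phi(\varepsilon\dG_{\Od\smallsetminus\gamma^\delta}),
\end{equation}
and $\varepsilon/\delta^2\to m^2=\mu/4$.

\smallskip

\emph{The remainder.} The integral operator with kernel $\dG_V(x^\delta,y^\delta)$ has the same nonzero eigenvalues as the matrix $\delta^2\dG_V$. By Lemma~\ref{lem:Green}(ii) and the continuity of $\Phi$, the last two terms of~\eqref{eq:split} converge almost surely to $\Phi(\mu G_U)-\Phi(\mu G_{U\smallsetminus\gamma})$. Since $\gamma\cap U\subset\Omega$, we have
\[
G_U=G_\Omega\oplus G_{U\smallsetminus\Omega},\qquad G_{U\smallsetminus\gamma}=G_{\Omega\smallsetminus\gamma}\oplus G_{U\smallsetminus\Omega}.
\]
The second summands cancel, leaving the last two terms of~\eqref{eq:W}.

\smallskip

\emph{The trace.} If $x\in U\smallsetminus\gamma$, then~\eqref{eq:potential} and Lemma~\ref{lem:Green}(i) show that $Y^\delta(x^\delta)$ tends to $4H(x,x)$ when $x\in\Omega$, and to $0$ when $x$ lies in another component of $U$. If $x\in F\smallsetminus\gamma$, use the strong Markov property at the exit time $\sigma$ from $\Od\smallsetminus\gamma^\delta$:
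\[
Y^\delta(x^\delta)=\E_{x^\delta}\bigl[\dG_{\Od}(X_\sigma,x^\delta);\ X_\sigma\in\gamma^\delta\bigr].
\]
The integrand is bounded because $\dist(x,\gamma)>0$, and $X_\sigma\to x$ in probability by Lemma~\ref{lem:Green}(i). So $Y^\delta(x^\delta)\to0$ in this case too.

As $\gamma$ has zero area, $Y^\delta(x^\delta)\to4H(x,x)\mathbf 1_\Omega(x)$ almost everywhere for the finite measure $\mathbb P\otimes dA$, where $x$ ranges over $B(0,2R)$. By Lemma~\ref{lem:moment} these functions are bounded in $L^2$, so they converge in $L^1$. Hence the first term of~\eqref{eq:split} converges in mean to the first term of~\eqref{eq:W}.
\end{proof}

\section{Computations in the continuum}\label{sec:continuum}

\subsection{Massive Poisson kernels}\label{sec:kernels}
Let $\Lambda\subset B(0,R)$ be simply connected and let $\varphi:\Lambda\to\mathbb H$ be conformal. We write $z\to b$ for $\varphi(z)\to\infty$. Put $G:=G_\Lambda$, $\zeta:=-1/\varphi$ and
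\[
P:=\tfrac1\pi\Im\zeta,\qquad Q:=-\tfrac1\pi\Im\zeta^2=-2P\Re\zeta,\qquad K:=\Im\varphi.
\]
Since $K\le1/|\zeta|$, we have
\begin{equation}\label{eq:PK}
PK\le1/\pi,\qquad|Q|K\le2P.
\end{equation}
Comparison with the disc gives $G(w,z)\le\frac1{2\pi}\log\frac{2R}{|w-z|}$ and $\int G(w,z)\,dA(w)\le R^2/4$. In particular, the functions $G(\cdot,z)$ are bounded in $L^2$, hence uniformly integrable.

Let $p_s$ be the Dirichlet heat kernel of $\Delta$ in $\Lambda$. The massive Green function $\Gm:=\int_0^\infty e^{-\mu s}p_s\,\dd s$ satisfies $0\le\Gm\le G$ and $\Gm=G-\mu\Gm G$. Define
\begin{equation}\label{eq:PmQm}
\Pm:=P-\mu\Gm P,\qquad\Qm:=Q-\mu\Gm Q,
\end{equation}
where $(\Gm f)(z)=\int_\Lambda\Gm(z,w)f(w)\,dA(w)$.

\begin{lemma}\label{lem:kernels}
(i) The function $\Pm$ is continuous, and $e^{-5m^2R^2}P\le\Pm\le P$.

\smallskip

\noindent(ii) The limit $\Km(w):=\lim_{z\to b}\Gm(w,z)/P(z)$ exists and lies in $[0,K(w)]$, and
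\begin{equation}\label{eq:Z}
Z:=\lim_{z\to b}\frac{\Pm(z)}{P(z)}=1-\mu\int_\Lambda P\Km\,dA.
\end{equation}

\noindent(iii) If $\int_\Lambda P\,dA<\infty$, then $\Qm$ is well defined and
\begin{equation}\label{eq:lambda}
\lambda:=\lim_{z\to b}\frac{\Qm(z)}{\Pm(z)}=-\frac\mu Z\int_\Lambda Q\Km\,dA.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_z(w):=G(w,z)/P(z)$. The explicit formula
\[
G(w,z)=\frac1{2\pi}\log\biggl|\frac{\zeta(w)-\overline{\zeta(z)}}{\zeta(w)-\zeta(z)}\biggr|
\]
shows that $h_z(w)\to K(w)$ as $z\to b$. Together with $\log(1+x)\le x$, it also gives
\begin{equation}\label{eq:basic}
|\zeta(w)-\zeta(z)|\,h_z(w)\le1.
\end{equation}
By~\eqref{eq:basic} and the triangle inequality,
\begin{align}
P(w)h_z(w)&\le G(w,z)+1/\pi,\label{eq:3G1}\\
|\zeta(v)-\zeta(z)|\,G(v,w)h_z(w)&\le P(w)h_z(w)+G(v,w),\label{eq:3G2}\\
|Q(w)|h_z(w)&\le2P(w)+2|\zeta(z)|P(w)h_z(w).\label{eq:3G3}
\end{align}

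(i) By~\eqref{eq:3G1}, the integrand defining $\Pm(z)$ is uniformly integrable, locally uniformly in $z$. So $\Pm$ is continuous. Let $S(s):=P(z)^{-1}\int p_s(z,w)P(w)\,dA(w)$. Then $0\le S\le1$, because $P$ is positive and harmonic. Also $\int_0^\infty S(s)\,\dd s\le c:=\frac54R^2$ by~\eqref{eq:3G1}. Therefore
\[
0\le1-\frac{\Pm(z)}{P(z)}=\int_0^\infty\mu e^{-\mu s}S(s)\,\dd s\le\int_0^c\mu e^{-\mu s}\,\dd s=1-e^{-5m^2R^2}.
\]

(ii), (iii) As $z\to b$, we have $\zeta(z)\to0$. By~\eqref{eq:3G1} and~\eqref{eq:3G2}, we can pass to the limit under the integral sign in
\[
\frac{\Gm(v,z)}{P(z)}=h_z(v)-\mu\int_\Lambda\Gm(v,w)h_z(w)\,dA(w).
\]
So $\Km$ exists, and $0\le\Km\le K$ since $0\le\Gm\le G$. Now divide~\eqref{eq:PmQm} by $P(z)$ and let $z\to b$. The integrands are uniformly integrable by~\eqref{eq:3G1} and~\eqref{eq:3G3}, and $Q(z)/P(z)\to0$. This gives~\eqref{eq:Z} and~\eqref{eq:lambda}.
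\end{proof}

\subsection{Hadamard's formula and the limiting density}
Let $\xi$ be a continuous function with $\xi_0=0$, and let $g_t$ solve the Loewner equation $\partial_tg_t=2/(g_t-\xi_t)$ with $g_0(z)=z$. Put $\varphi_t:=g_t\circ\phi-\xi_t$, and let $\Omega_t\subset\Omega$ be its domain. The objects of Section~\ref{sec:kernels} for $(\Omega_t,\varphi_t)$ carry the subscript $t$ and are extended by zero outside $\Omega_t$. We set $\lambda_t:=0$ if $P_t$ is not integrable.

The Loewner equation gives $\partial_t\log(\varphi_t(w)-\varphi_t(z))=-2\zeta_t(w)\zeta_t(z)$, and the same identity with $\varphi_t(z),\zeta_t(z)$ replaced by their conjugates. Subtracting and taking real parts yields Hadamard's formula, the first of the identities
\begin{equation}\label{eq:Hadamard}
\partial_tG_t(w,z)=-2\pi P_t(w)P_t(z),\qquad\partial_tK_t(w)=-2\pi P_t(w),\qquad w,z\in\Omega_t.
\end{equation}
The second is the imaginary part of the Loewner equation.

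\begin{corollary}\label{cor:Novikov}
For every continuous $\xi$, the function $P_t$ is integrable for almost all $t$, and $\int_0^\infty\lambda_t^2\,\dd t\le C(m,R)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:Hadamard}, $2\pi\int_0^\infty P_t(w)P_t(z)\,\dd t\le G_0(w,z)$. Integrating in $w$ and $z$ gives $\int_0^\infty(\int P_t\,dA)^2\,\dd t\le R^4/8$. By Lemma~\ref{lem:kernels} and~\eqref{eq:PK}, $|\lambda_t|\le2\mu e^{5m^2R^2}\int P_t\,dA$.
\end{proof}

From now on $\xi=\sqrt2B$, so that $\Omega_t=\Omega\smallsetminus\gamma[0,t]$ has full area in $\Omega$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. For fixed $w\in\Omega$, It\^o's formula gives $\dd\zeta_t(w)=-\zeta_t(w)^2\,\dd\xi_t$; the drift vanishes because $\kappa=2$. Hence
\begin{equation}\label{eq:dP}
\dd P_t(w)=Q_t(w)\,\dd\xi_t.
\end{equation}

\begin{lemma}\label{lem:L2}
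One has $\E\int_0^\infty\|P_t\|^2\,\dd t<\infty$, and $Z_t\to1$ almost surely as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $w$. By~\eqref{eq:Hadamard} and~\eqref{eq:dP}, $\dd(P_tK_t)=Q_tK_t\,\dd\xi_t-2\pi P_t^2\,\dd t$. Since $0\le P_tK_t\le1/\pi$, this process is a bounded supermartingale and $2\pi\,\E\int_0^\infty P_t(w)^2\,\dd t\le1/\pi$. Integrating in $w$ gives the first claim. The almost sure limit of $P_tK_t$ is zero, because $P_tK_t\le P_tK_0$ and $\int_0^\infty P_t(w)^2\,\dd t<\infty$. By~\eqref{eq:Z} and bounded convergence, $0\le1-Z_t\le\mu\int P_tK_t\,dA\to0$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $W_t:=\exp\bigl(-2\pi\mu\int_0^t\langle P_s,\Pm_s\rangle\,\dd s\bigr)$. Almost surely, the weight~\eqref{eq:W} satisfies $W=W_\infty>0$, and
\begin{equation}\label{eq:dKm}
\Km_t(w)=\Km_0(w)-2\pi\int_0^tZ_s\Pm_s(w)\,\dd s\qquad\text{for all $t$ and all $w\in\Omega_t$.}
\end{equation}
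\end{lemma}

\begin{proof}
Integrate~\eqref{eq:Hadamard} over $[0,t]$. By~\eqref{eq:Hunt}, the difference $G_0-G_t$ is given by~\eqref{eq:H} with $\tau'$ replaced by the exit time from $\Omega_t$, and the resulting identity extends to the diagonal by continuity. This exit time equals $\tau'$ for large $t$, since $\gamma(t)\to b$. Therefore
\begin{equation}\label{eq:HP}
H(x,y)=2\pi\int_0^\infty P_t(x)P_t(y)\,\dd t,\qquad x,y\in\Omega\smallsetminus\gamma.
\end{equation}
In view of Lemma~\ref{lem:L2}, $t\mapsto G_t$ is an absolutely continuous path of Hilbert--Schmidt operators on $L^2(\Omega)$. It runs from $G_\Omega$ to $G_{\Omega\smallsetminus\gamma}$, and $\partial_tG_t=-2\pi P_t\otimes P_t$. Moreover, $\Gm_t=G_t(1+\mu G_t)^{-1}$, and $\Pm_t=(1+\mu G_t)^{-1}P_t$ whenever $P_t\in L^2(\Omega)$. The chain rule and~\eqref{eq:Jacobi} now give, for almost all $t$,
\begin{align}
\partial_t\Phi(\mu G_t)&=\mu^2\tr\bigl[\Gm_t\partial_tG_t\bigr]=-2\pi\mu\,\langle P_t,P_t-\Pm_t\rangle,\label{eq:dPhi}\\
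\partial_t\Gm_t&=(1+\mu G_t)^{-1}(\partial_tG_t)(1+\mu G_t)^{-1}=-2\pi\Pm_t\otimes\Pm_t.\label{eq:dGm}
\end{align}
Substituting~\eqref{eq:HP} and~\eqref{eq:dPhi} into~\eqref{eq:W} gives $W=W_\infty$. This is positive because $\langle P_t,\Pm_t\rangle\le\|P_t\|^2$.

Integrating~\eqref{eq:dGm}, we get
\[
\Gm_0(w,z)-\Gm_t(w,z)=2\pi\int_0^t\Pm_s(w)\Pm_s(z)\,\dd s
\]
for almost all $(w,z)$, and by continuity for all distinct $w,z\in\Omega_t$. As $z\to b$, we have $\varphi_s(z)=\varphi_0(z)+O(1)$ and $K_s(z)/K_0(z)=\exp(-2\int_0^s|\varphi_r(z)|^{-2}\,\dd r)\to1$, uniformly in $s\le t$. Since $P_s=K_s/(\pi|\varphi_s|^2)$, also $P_s(z)/P_0(z)\to1$ uniformly in $s\le t$. Dividing the last display by $P_0(z)$ and letting $z\to b$ proves~\eqref{eq:dKm}.
\end{proof}

\subsection{The density martingale}

\begin{proposition}\label{prop:martingale}
The process $D_t:=W_tZ_t/Z_0$ is a bounded martingale. It satisfies $\dd D_t=\lambda_tD_t\,\dd\xi_t$, and $D_\infty=W/Z_0$.
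\end{proposition}

\begin{proof}
By~\eqref{eq:dP} and~\eqref{eq:dKm}, for each $w\in\Omega$,
\[
\dd\bigl(P_t(w)\Km_t(w)\bigr)=Q_t(w)\Km_t(w)\,\dd\xi_t-2\pi Z_tP_t(w)\Pm_t(w)\,\dd t.
\]
We integrate this identity in $w$. By~\eqref{eq:PK} and Lemma~\ref{lem:L2},
\[
\E\int_0^\infty\|Q_t\Km_t\|^2\,\dd t\le4\,\E\int_0^\infty\|P_t\|^2\,\dd t<\infty,
\]
so the usual $L^2$ stochastic Fubini theorem~\cite[Section~IV.6]{Protter} applies to the first term. The second term has constant sign. The process $Z_t$ is continuous, by~\eqref{eq:Z} and bounded convergence. Using~\eqref{eq:Z} and~\eqref{eq:lambda}, we obtain
\[
\dd Z_t=\lambda_tZ_t\,\dd\xi_t+2\pi\mu Z_t\langle P_t,\Pm_t\rangle\,\dd t.
\]
Multiplication by $W_t$ removes the drift. Finally, $0<D_t\le1/Z_0$, and $D_t\to W/Z_0$ by Lemmas~\ref{lem:L2} and~\ref{lem:flow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Convergence.} Let $\Gamma^\delta$ and $\Gamma$ be the triples in Theorem~\ref{thm:classical}, and let $f$ be a bounded continuous function. Along any sequence $\delta\to0$, Skorokhod's theorem gives a coupling in which $\Gamma^\delta\to\Gamma$ almost surely. Denote by $\E^{(m)}$ the expectation for mLERW. By~\eqref{eq:Wdelta}, Proposition~\ref{prop:W} and bounded convergence,
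\[
\E^{(m)}[f(\Gamma^\delta)]=\frac{\E[f(\Gamma^\delta)W^\delta]}{\E W^\delta}\ \longrightarrow\ \frac{\E[f(\Gamma)W]}{\E W}=\E[f(\Gamma)D_\infty],
\]
where $\E W=Z_0$ by Proposition~\ref{prop:martingale}. Thus mLERW converges to SLE(2) weighted by $D_\infty$. By Lemma~\ref{lem:flow}, this density equals~\eqref{eq:density} and is almost surely positive.

\smallskip

\emph{The driving term.} The quadratic variation of $\xi$ is $2t$, so Proposition~\ref{prop:martingale} gives
\begin{equation}\label{eq:exp}
D_t=\exp\biggl(\int_0^t\lambda_s\,\dd\xi_s-\int_0^t\lambda_s^2\,\dd s\biggr).
\end{equation}
By Girsanov's theorem, under the weighted law $\xi_t-2\int_0^t\lambda_s\,\dd s$ is $\sqrt2$ times a standard Brownian motion. This is~\eqref{eq:SDE}.

\smallskip

\emph{Uniqueness.} Let $(\xi,B)$ be any weak solution of~\eqref{eq:SDE}. By Corollary~\ref{cor:Novikov} and Novikov's criterion,
\[
\mathcal E:=\exp\biggl(-\sqrt2\int_0^\infty\lambda_t\,\dd B_t-\int_0^\infty\lambda_t^2\,\dd t\biggr)
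\]
is a positive probability density. Under the measure weighted by $\mathcal E$, the process $\xi/\sqrt2$ is a Brownian motion, and $1/\mathcal E$ is the functional~\eqref{eq:exp} of $\xi$ at $t=\infty$. Hence the law of $\xi$ is that of $\sqrt2B$ weighted by $D_\infty$.\qed

\begin{remark}
The convergence argument uses only the bound $W^\delta\le1$ and the convergence of $W^\delta$ in probability. It therefore transfers to mLERW any further convergence that holds for LERW jointly with that of the curves, for instance convergence in the natural parametrization in the setting of~\cite{LV}. By Lemma~\ref{lem:kernels}(i), the limiting density is at most $e^{5m^2R^2}$.
\end{remark}

\end{document}
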